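\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathscr{C}}
\newcommand{\TTT}{\mathscr{T}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoproj}{Theorem \ref{theo-projective}}
\newtheorem*{theoalg}{Theorem \ref{theo-algebraic}}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\begin{document}

\title[Bitangents as zeros of a vector field]{Bitangents of projective closed curves as zeros of a vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blomme's extension of the Fabricius-Bjerre formula to curves in $\RR P^2$. Every term of the formula, including those coming from the line at infinity, counts zeros of a single vector field on the pairs of points of the curve. The formula says that their indices add up to zero. The proof applies to $C^1$ curves with any number of components and does not assume the affine formula.
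\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper, a \textit{curve} is a $C^1$ immersion of a finite disjoint union of circles into $\RR^2$ or $\RR P^2$ that can be cut into finitely many strictly convex arcs. It has a \textit{flex} where a branch crosses its own tangent, and a \textit{node} where two branches meet. A \textit{bitangent} is a line touching it at two distinct points. As in \cite{Blo}, curves are always \textit{generic}: a node consists of two transverse branches, and a bitangent has exactly two tangency points, neither of which is a flex. Points of a curve are taken on the source circles, so that a node gives two points.

A bitangent of a curve $C$ in $\RR^2$ gets the sign $+$ if the two arcs touching it are on the same side of it, and the sign $-$ otherwise. Let $\sigma(C)$ be the sum of these signs, $n(C)$ the number of nodes and $i(C)$ the number of flexes. Fabricius-Bjerre \cite{FB} proved in 1962 that
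$$\sigma(C)=n(C)+\frac{i(C)}{2}.$$
Halpern \cite{Hal} found another proof, and Banchoff \cite{Ban} a polygonal version. Weiner \cite{Wei} extended the formula to the sphere. Pignoni \cite{Pig} and Thompson \cite{Tho} extended it to $\RR P^2$, using respectively a base point and the round metric.

We are concerned with the projective version due to Blomme \cite{Blo}, where one fixes a line $L_\infty$ and reads the signs in the chart $\RR^2=\RR P^2\setminus L_\infty$. The tangents at the points of $C\cap L_\infty$ are the \textit{asymptotes} of $C$, and they form a set $\TTT_\infty(C)$. We call $C$ \textit{transverse} to $L_\infty$ if $L_\infty$ is not tangent to $C$ and contains no node, and if no asymptote is a bitangent or the tangent at a flex. (In \cite{Blo}, the last condition is imposed on all lines through a point of $C\cap L_\infty$.)

\begin{theoproj}[Blomme]
If a curve $C$ in $\RR P^2$ is transverse to $L_\infty$ and meets it at $a$ points, then
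$$\sigma(C)=n(C)+\frac{i(C)}{2}+\frac{a(a-2)}{2}-\sum_{T\in\TTT_\infty(C)}(|C\cap T|-1).$$
\end{theoproj}

Our purpose is to simplify its proof. The only earlier one we know is that of \cite{Blo}. Following Fabricius-Bjerre, it moves a point along $C$ and records the jumps in the numbers of intersections of $C$ with the two half-tangents. A jump occurs whenever the tangent passes through a point of $C\cap L_\infty$, although such tangents do not appear in the statement. They are given signs of their own and are then eliminated by a second global count, a Morse-theoretic argument in the pencil of lines through each point at infinity \cite[Lemma 3.1]{Blo}. The last two terms of the formula come out when the two counts are combined.

We make only one count, of objects that all appear in the statement. Place two points on the curve, and let \emph{each move forward if it sees the other on its left, backward if it sees the other on its right, and stop if the other is on its tangent or at infinity}. This is a vector field on $C\times C$. Its zeros are listed in Table \ref{table-zeros}, and the theorem says that the last column adds up to $0$. In particular, $a(a-2)$ is the number $a(a-1)$ of ordered pairs of distinct points at infinity, minus the number $a$ of diagonal pairs. The only tool is the winding number, and each index is found by inspecting signs.

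\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
The two points are & Index & Total \\ \hline
the two points of a node & $+1$ & $2n(C)$ \\
the tangency points of a bitangent of sign $\pm$ & $\mp1$ & $-2\sigma(C)$ \\
equal, at a flex & $+1$ & $i(C)$ \\ \hline
equal, at infinity & $-1$ & $-a$ \\
distinct, both at infinity & $+1$ & $a(a-1)$ \\
distinct, one on the asymptote at the other & $-1$ & $-2\sum_T(|C\cap T|-1)$
\end{tabular}
\medskip
\caption{Zeros of the vector field.}\label{table-zeros}
\end{table}

For smooth curves in $\RR^2$, the idea of counting nodes and bitangents as zeros of a vector field on pairs of points is Halpern's \cite{Hal}. Section \ref{sec-affine} is a version of it that uses only signs, and hence needs no second derivative. What we add is the extension of the field across $L_\infty$ in Section \ref{sec-projective}, and the observation that its new zeros are exactly Blomme's correction terms. Pairs of points at infinity also occur in a Pl\"ucker-type relation of Quine \cite{Qui}.

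The motivation of \cite{Blo} is the signed count of real bitangents to quartics of Larson-Vogt \cite{LV}. For a real algebraic curve $\CCC$, set $\rho(\CCC)=t_0(\CCC)+\sigma(\RR\CCC)$, where $t_0(\CCC)$ counts the real bitangents with complex conjugate tangency points. For completeness, we recall in Section \ref{sec-algebraic} how Klein's formula gives the second result of \cite{Blo}.

\begin{theoalg}[Blomme]
If $\CCC$ is a generic smooth real plane curve of degree $d\geqslant2$ whose real part is transverse to $L_\infty$ and meets it at $a$ points, then
$$\rho(\CCC)=\frac{d(d-2)}{2}+\frac{a(a-2)}{2}-\sum_{T\in\TTT_\infty(\RR\CCC)}(|\RR\CCC\cap T|-1),$$
and this is a non-negative even integer.
\end{theoalg}

\section{The affine Fabricius-Bjerre Theorem}\label{sec-affine}

Let $V$ be a continuous map from a closed oriented surface to $\RR^2$, with isolated zeros. The \textit{index} of a zero is the winding number of $V$ along a small positively oriented circle around it. \emph{The indices add up to $0$}, because these circles together bound a surface on which $V$ does not vanish. We compute indices with the following form of the classical Poincar\'e-Bohl principle.

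\begin{lem}\label{lem-model}
Let $(s,t)$ be oriented local coordinates centered at a zero of a continuous map $V$ to $\RR^2$, and let $M(s,t)$ be an invertible linear map. Assume that at each small $(s,t)\neq(0,0)$, at least one component of $V$ is non-zero and has the sign of the same component of $M$. Then the zero is isolated, and its index is the sign of $\det M$.
\end{lem}

\begin{proof}
The segment from $V(s,t)$ to $M(s,t)$ avoids the origin. So $V(s,t)\neq0$, and $V$ and $M$ have the same winding number.
\end{proof}

We then call $M$ a \textit{model} of the zero. We write $A\sim B$ when the real numbers $A$ and $B$ have the same sign in $\{-1,0,1\}$.

Let $C$ be a curve in $\RR^2$. Orient it, and let $T_p$ be the oriented tangent at $p$. In affine coordinates centered at $p$ with $T_p$ as $x$-axis, the branch at $p$ is the graph of a $C^1$ function $f$ with $f(0)=f'(0)=0$, and $f'$ is strictly monotone on each side of $0$. It has a strict extremum at $0$ if $p$ is a flex, and is strictly monotone near $0$ otherwise. The height of the point $(t,f(t))$ above the tangent at $(s,f(s))$ is
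$$h_f(s,t)=f(t)-f(s)-f'(s)(t-s)=\int_s^t\big(f'(x)-f'(s)\big)\,dx.$$
Where $f'$ is strictly increasing, $h_f(s,t)>0$ for all $s\neq t$.

For distinct points $p,q$ of $C$, set
$$\varepsilon(p,q)=\begin{cases}+1&\text{if $q$ is on the left of $T_p$,}\\-1&\text{if $q$ is on the right of $T_p$,}\\0&\text{if $q$ is on $T_p$.}\end{cases}$$
If $p$ is not a flex, we have just seen that $\varepsilon$ has a constant non-zero value on the pairs of distinct points near $p$, and we let $\varepsilon(p,p)$ be this value. If $p$ is a flex, we set $\varepsilon(p,p)=0$. The sets $\{\varepsilon=\pm1\}$ are open in $C\times C$, so they can be written $\{F_\pm>0\}$ for continuous functions $F_\pm\geqslant0$. The function $F=F_+-F_-$ has sign $\varepsilon$. Our vector field is
$$V:C\times C\longrightarrow\RR^2,\qquad V(p,q)=\big(F(p,q),F(q,p)\big).$$

Near a zero $(p,q)$, we parametrize the two branches as $p_s$ and $q_t$, with $p_0=p$ and $q_0=q$, and we write $V(p_s,q_t)=(u,v)$. Reversing the first branch changes $(s,u)$ into $(-s,-u)$, and similarly for the second. Reversing the orientation of the plane changes $V$ into $-V$. None of this affects the index, so \emph{we may compute it with any affine coordinates and any orientations of the branches}. Likewise, $(p,q)$ and $(q,p)$ have the same index, since we pass from one to the other by exchanging $s$ with $t$ and $u$ with $v$.

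\begin{theo}[Fabricius-Bjerre]\label{theo-affine}
Every curve $C$ in $\RR^2$ satisfies $\sigma(C)=n(C)+\frac{i(C)}{2}$.
\end{theo}

\begin{proof}
A pair of distinct points is a zero of $V$ when each lies on the tangent at the other, that is, when they form a node or are the tangency points of a bitangent. The zeros on the diagonal are the flexes. Below, $f$ and $g$ vanish at $0$ together with their derivatives, and $o(\cdot)$ refers to $(s,t)\to(0,0)$.
\begin{itemize}[label=$\circ$,leftmargin=*]
\item \textit{Node.} Take $p_s=(s,f(s))$ and $q_t=(g(t),t)$. With $r=\max(|s|,|t|)$,
$$u\sim\det(p'_s,q_t-p_s)=t+o(r),\qquad v\sim\det(q'_t,p_s-q_t)=-s+o(r).$$
So $(t,-s)$ is a model, and the index is $+1$.

\item \textit{Bitangent of sign $\pm$.} Take $p_s=(s,f(s))$ and $q_t=(1+t,g(t))$, with $f'$ and $\pm g'$ strictly increasing. With $r=\max(|f'(s)|,|g'(t)|)$, we have $|f(s)|\leqslant|s|r$ and $|g(t)|\leqslant|t|r$. Hence
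\begin{align*}
u&\sim g(t)-f(s)-(1+t-s)f'(s)=-f'(s)+o(r),\\
v&\sim f(s)-g(t)+(1+t-s)g'(t)=g'(t)+o(r).
\end{align*}
So $(-s,\pm t)$ is a model, and the index is $\mp1$.

\item \textit{Flex.} Take $p_s=q_s=(s,f(s))$, where $f'$ has a strict minimum at $0$. Let $(s,t)\neq(0,0)$, and suppose that $f'(s)\geqslant f'(t)$. Then $f'<f'(s)$ strictly between $s$ and $t$, so $u\sim h_f(s,t)\sim s-t\sim s$ if $s\neq t$. If $s=t$ we also have $u\sim s$, since $f$ is convex to the right of $0$ and concave to the left. Symmetrically, $v\sim t$ when $f'(t)\geqslant f'(s)$. So $(s,t)$ is a model, and the index is $+1$.
\end{itemize}
A node or a bitangent gives two ordered pairs. The sum of the indices is therefore $2n(C)-2\sigma(C)+i(C)$, and it vanishes.
\end{proof}

\section{The projective Fabricius-Bjerre Theorem}\label{sec-projective}

Let now $C$ be a curve in $\RR P^2$ transverse to $L_\infty$. We first describe it near a point $p\in C\cap L_\infty$. Choose affine coordinates $(x,y)=[x:y:1]$ in which the asymptote $T_p$ is the $x$-axis. The branch at $p$ is transverse to $L_\infty$, so it has a parametrization
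\begin{equation}\label{eq-branch}
p_s=[-1:f(s):s],\qquad\text{that is,}\quad p_s=\Big(-\frac1s,\frac{f(s)}{s}\Big)\text{ for }s\neq0,
\end{equation}
with $f(0)=f'(0)=0$. As $p$ is not a flex, we may assume that $f'$ is strictly increasing, after changing $y$ into $-y$ if needed. The point $p_s$ travels to the right: it leaves the plane at the right end of the $x$-axis and comes back at the left end. Its tangent is the line
\begin{equation}\label{eq-tangent}
y=f'(s)+\big(sf'(s)-f(s)\big)x,
\end{equation}
directed to the right on both sides of $s=0$. Thus the tangent is an oriented line of $\RR^2$ that varies continuously along the whole of $C$, points at infinity included.

We can therefore keep the definition of $\varepsilon(p,q)$ whenever $q\in\RR^2$, and complete it by
$$\varepsilon(p,q)=0\quad\text{if }q\in L_\infty.$$
The sets $\{\varepsilon=\pm1\}$ are still open, and we define $F$ and $V$ as in Section \ref{sec-affine}.

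\begin{theo}\label{theo-projective}
If a curve $C$ in $\RR P^2$ is transverse to $L_\infty$ and meets it at $a$ points, then
$$\sigma(C)=n(C)+\frac{i(C)}{2}+\frac{a(a-2)}{2}-\sum_{T\in\TTT_\infty(C)}(|C\cap T|-1).$$
\end{theo}

\begin{proof}
All nodes, flexes and tangency points of bitangents lie in $\RR^2$. By the local computations of Section \ref{sec-affine}, the zeros with both points in $\RR^2$ contribute $2n(C)-2\sigma(C)+i(C)$.

For the other zeros $(p,q)$, we may assume by symmetry that $p\in L_\infty$, and we use the parametrization \eqref{eq-branch}. Since $\varepsilon(q,p)=0$, the pair $(p,q)$ is a zero exactly when $q\in T_p\cup L_\infty$.
\begin{itemize}[label=$\circ$,leftmargin=*]
\item \textit{Case $q=p$.} By \eqref{eq-tangent}, the height of $p_t$ above the tangent at $p_s$ is $h_f(s,t)/t$ for $t\neq0$. Hence $u\sim t$ when $t\neq s$, and then also when $t=s$ by the definition of $\varepsilon$ on the diagonal. Symmetrically, $v\sim s$. So $(t,s)$ is a model, and the index is $-1$.

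\item \textit{Case $q\neq p$.} The line $(pq)$ is $T_p$ or $L_\infty$, and by transversality it is not tangent at $q$. So $T_q$ misses $p$, which means that it is not horizontal. Orient the branch at $q$ upward. The point $p_s$ has bounded ordinate, and is far to the left for $s>0$ and far to the right for $s<0$. Hence $v\sim s$ for all small $(s,t)$. To apply Lemma \ref{lem-model}, it remains to know the sign of $u$ for $s=0$, which is the sign of the ordinate of $q_t$.
\begin{itemize}[label=-]
\item If $q\in T_p$, then $q_t$ crosses the $x$-axis upward, so $u(0,t)\sim t$. Thus $(t,s)$ is a model, and the index is $-1$.
\item If $q\in L_\infty$, then $q_t$ leaves the plane at the top and comes back at the bottom, so $u(0,t)\sim-t$. Thus $(-t,s)$ is a model, and the index is $+1$.
\end{itemize}
\end{itemize}
The numbers of ordered pairs of these three kinds are respectively $a$, $2\sum_T(|C\cap T|-1)$ and $a(a-1)$, where the factor $2$ accounts for the pairs whose point at infinity comes second. All zeros are isolated and their indices add up to $0$, so
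\[
2n(C)-2\sigma(C)+i(C)-a-2\sum_{T\in\TTT_\infty(C)}(|C\cap T|-1)+a(a-1)=0.\qedhere
\]
\end{proof}

\begin{remark}
Let $\theta$ be the angle of the chord through two distinct points $p_s,q_t$ of $\RR^2$, the function used by Hopf \cite{Hopf} to prove the Umlaufsatz. Then $\partial_s\theta\sim u$ and $\partial_t\theta\sim v$, so $V$ has the signs of the gradient of $(p,q)\mapsto(pq)\cap L_\infty$. This explains why nodes and pairs of distinct points at infinity count in the same way: they are the pairs at which this map is undefined.
\end{remark}

\section{Consequences for real algebraic curves}\label{sec-algebraic}

Let $\CCC$ be a smooth real plane algebraic curve of degree $d\geqslant2$. We call it \textit{generic} if the singularities of its dual curve are ordinary nodes and cusps. Its real part is then a generic curve without nodes, and Klein's formula \cite{Kle} (see \cite{Wal} for a modern proof) states that
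$$i(\RR\CCC)+2t_0(\CCC)=d(d-2).$$
The following deduction is that of \cite{Blo}, arranged so that parity and sign are read from one identity.

\begin{theo}\label{theo-algebraic}
If $\CCC$ is a generic smooth real plane curve of degree $d\geqslant2$ whose real part is transverse to $L_\infty$ and meets it at $a$ points, then
$$\rho(\CCC)=\frac{d(d-2)}{2}+\frac{a(a-2)}{2}-\sum_{T\in\TTT_\infty(\RR\CCC)}(|\RR\CCC\cap T|-1),$$
and this is a non-negative even integer.
\end{theo}

\begin{proof}
To get the formula, add $t_0(\CCC)$ to both sides of Theorem \ref{theo-projective} and use Klein's formula. For a real line $L$, let $2k_L$ be the number of non-real points of $\CCC\cap L$, with multiplicity, and set $k=k_{L_\infty}$. An asymptote $T$ meets $\CCC$ with multiplicity $2$ at infinity, and transversally at its other real intersection points. B\'ezout's theorem gives $a=d-2k$ and $|\RR\CCC\cap T|-1=d-2-2k_T$. Substituting, we find
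\[
\rho(\CCC)=2k(k-1)+2\sum_{T\in\TTT_\infty(\RR\CCC)}k_T,
\]
where every term is even and non-negative.
\end{proof}

\begin{example}
For a quartic, each $k_T$ is $0$ or $1$. Hence $\rho(\CCC)=4$ if $a=0$, while $\rho(\CCC)\in\{0,2,4\}$ if $a=2$ and $\rho(\CCC)\in\{0,2,4,6,8\}$ if $a=4$. The value for $a=0$ and the lower bound $0$ are due to Larson-Vogt \cite{LV}. They conjectured the upper bound $8$, which was first proved by Kummer-McKean \cite{KM}.
\end{example}

\end{document}
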